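\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ind}{\mathbbm{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\hY}{\widehat{\mathbf{Y}}}
\newcommand{\hZ}{\widehat{\mathbf{Z}}}
\newcommand{\hN}{\widehat{\mathbf{N}}}
\newcommand{\dM}{\Delta\mathbf{M}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
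\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\allowdisplaybreaks

\title[A short proof of the CLT for interacting RSPs]{Interacting
Reinforced Stochastic Processes:\\ a Short Proof of the Central Limit
Theorem\\ for the Weighted Empirical Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aletti, Crimaldi and Ghiglietti proved a joint stable central limit
theorem for the inclinations and the weighted empirical means of a
network of reinforced stochastic processes. The two processes have
step sizes of orders $n^{-\gamma}$ and $n^{-\nu}$, and the theorem has
five regimes. We give a short, self-contained proof of all five. At
the scale of the theorem the disagreement among the inclinations is
negligible unless $\gamma=\nu=1$, and so every regime reduces to a
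linear recursion with a single step size. The proof does not need a
diagonalizable adjacency matrix, second-order conditions on the step
sizes, or the non-resonance condition that those authors conjectured
to be superfluous. It also yields their two results for statistical
inference, in one of which an asymptotic covariance needs a correction.
\end{abstract}

\maketitle

\noindent{\em 2020 AMS classification:} 60F05, 60F15, 60K35; 62L20.

\section{Framework, model and main idea}\label{sec:intro}

Agents who are guided by their own past choices and by the leanings of
their neighbors often end up behaving alike, although the behavior
they settle on is random. Interacting reinforced stochastic processes,
which include interacting P\'olya urns, are a tractable model of this
synchronization.

The agents are the vertices $1,\dots,N$ of a directed graph with
weighted adjacency matrix $W=[w_{h,j}]$, where $w_{h,j}\geq0$ and
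$W^\top\one=\one$. At time $n$ they have \emph{inclinations}
$\bZ_n\in[0,1]^N$ and, if $n\geq 1$, they take \emph{actions}
$\bX_n\in\{0,1\}^N$. Let $\cF_n:=\sigma(\bZ_0,\bX_1,\dots,\bX_n)$.
Given $\cF_{n-1}$, the entries of $\bX_n$ are independent, and
\begin{equation}\label{eq:model}
E[\bX_n\,|\,\cF_{n-1}]=W^\top\bZ_{n-1},\qquad
\bZ_n=(1-r_{n-1})\bZ_{n-1}+r_{n-1}\bX_n ,
\end{equation}
where the numbers $r_n\in(0,1)$ are deterministic. For deterministic
weights $a_k>0$, the \emph{weighted empirical means}
$\bN_n:=\sum_{k=1}^na_k\bX_k/\sum_{k=1}^na_k$, with $\bN_0:=\zero$,
satisfy
\begin{equation}\label{eq:means}
\bN_n=(1-q_n)\bN_{n-1}+q_n\bX_n,\qquad
q_n:=\frac{a_n}{a_1+\dots+a_n}.
\end{equation}
We study the column vector $\bY_n:=(\bZ_n,\bN_n)\in\mathbb R^{2N}$
when $r_n\sim cn^{-\gamma}$ and $q_n\sim qn^{-\nu}$, with
$\gamma,\nu\in(1/2,1]$.

The inclinations converge almost surely to a common random limit
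$Z_\infty$. This fact and the related central limit theorems (CLTs)
were proved in \cite{CDLM} for the mean-field interaction and in
\cite{ACG17} for irreducible diagonalizable $W$. The ordinary
empirical means were treated in \cite{ACG19}. For general weights,
Aletti, Crimaldi and Ghiglietti \cite[Theorem 3.2]{ACG} found the rate
and the stable limit of $\bY_n-Z_\infty\one$ for every pair
$(\gamma,\nu)$. This is the theorem we reprove. Among later works,
\cite{ACG24} describes the first-order behavior without
diagonalizability, and Yang, Jiang, Hu and Bai \cite{YJHB} obtain a
joint CLT on hierarchical networks, in terms of the Jordan structure
of $W$.

The proof in \cite{ACG}, which is the only one we know for all
$(\gamma,\nu)$, splits $\bY_n$ into $2N$ spectral components. It
computes products of triangular matrices that involve both step sizes,
finds their asymptotic expansions, and then verifies a martingale CLT
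for six sums of components. The outcome is combined with a CLT from
\cite{ACG17} by means of a strong form of stable convergence.

We keep only the first move of that proof, which goes back to
\cite{ACG17,ACG19}: we subtract from every coordinate the
Perron--Frobenius average $\widetilde Z_n$ of the inclinations, which
is a martingale. Three observations replace the rest.
\begin{itemize}
\item The two step sizes never have to be handled together. The rate
in the theorem is $n^{\theta/2}$ with $\theta=\min\{\nu,2\gamma-1\}$,
and $\theta<\gamma$ unless $\gamma=\nu=1$. When $\theta<\gamma$, the
vector $\bZ_n-\widetilde Z_n\one$ is negligible and only the recursion
for the means is left. When $\gamma=\nu=1$, there is only one time
scale from the start.
\item Products of matrices need not be evaluated. The covariance obeys
a linear recursion, and its limit is the equilibrium of that
recursion. One contraction estimate proves this, removes the
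remainders and gives the almost sure convergence.
\item The difference $\widetilde Z_n-Z_\infty$ is built from the noise
after time $n$, and $\bY_n-\widetilde Z_n\one$ from the noise up to
time $n$. Together they form one martingale series with deterministic
coefficients, so a single CLT suffices and the two covariances add.
\end{itemize}

The tools that carry this out are classical in stochastic
approximation, and we claim no novelty for them. Lemma \ref{lem:chung}
is a matrix form of Chung's lemma \cite{Chung}. Lemma \ref{lem:key}
follows the treatment of rescaled linear recursions by Sacks
\cite{Sacks} and Fabian \cite{Fabian}, and it obtains the covariance
from its own recursion as Konda and Tsitsiklis \cite{KT} do. For step
size $1/n$, a stable CLT of this type with random covariance is due to
Zhang \cite[Theorem 2.3]{Zhang}; see \cite{LP} for the link with urn
models. Lemma \ref{lem:clt} is an easy case of the stable martingale
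CLT \cite[Chapter 3]{HH}. We prove all three lemmas in full. Apart
from the Perron--Frobenius theorem, martingale convergence and L\'evy's
continuity theorem, we use only elementary facts.

Section \ref{sec:ass} lists the assumptions, which are weaker than
those of \cite{ACG}. Section \ref{sec:main} states the main theorem
and Section \ref{sec:stat} the two results used for inference. They
are proved in Sections \ref{sec:proof} and \ref{sec:proofstat},
respectively. Appendix \ref{app:A} contains the contraction estimate
and the computation of the explicit covariances, and Appendix
\ref{app:B} contains the martingale CLT. Sections \ref{sec:stat} and
\ref{sec:proofstat} are not needed for the main theorem. All
references to \cite{ACG} are to the arXiv preprint.

\section{Notation and assumptions}\label{sec:ass}

We write $\|\cdot\|$ for the Euclidean norm and for the induced
operator norm. The sizes of $I$, $\zero$ and the all-ones vector
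$\one$ are determined by the context. Transposition never includes
complex conjugation. A square matrix is \emph{positive stable} if all
its eigenvalues have positive real part.

\begin{ass}\label{ass:W}
The matrix $W$ is irreducible.
\end{ass}

Let $\lambda_1=1,\lambda_2,\dots,\lambda_N$ be the eigenvalues of $W$
and let $\alpha_j:=1-\lambda_j$. By the Perron--Frobenius theorem,
$\lambda_1$ is simple, $\operatorname{Re}\alpha_j>0$ for $j\geq2$, and
there is a positive vector $\bv_1$ with $W\bv_1=\bv_1$ and
$\bu_1^\top\bv_1=1$, where $\bu_1:=N^{-1/2}\one$. We set
\[
\Pi:=\bu_1\bv_1^\top,\qquad J:=I-\Pi .
\]
These are complementary projections, and
$\Pi W^\top=W^\top\Pi=\Pi$.

\begin{ass}\label{ass:steps}
We have $n^\gamma r_n\to c$ and $n^\nu q_n\to q$ for some
$\gamma,\nu\in(1/2,1]$ and $c,q>0$.
\end{ass}

Define
\[
\theta:=\min\{\nu,\,2\gamma-1\}\in(0,1],\qquad K:=c(I-W^\top)+\Pi .
\]
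The matrix $K$ fixes $\one$ and coincides with $c(I-W^\top)$ on the
range of $J$. Hence its eigenvalues are
$1,c\alpha_2,\dots,c\alpha_N$, and it is positive stable. The next
assumption is needed only for the CLTs.

\begin{ass}\label{ass:gap}
If $\gamma=1$, then $2c\operatorname{Re}\alpha_j>\theta$ for all
$j\geq2$. If $\nu=1$, then $2q>\theta$.
\end{ass}

The remaining eigenvectors serve only to write some covariances in the
form used in \cite{ACG}. When $W$ is diagonalizable, we complete
$\bu_1$ to an invertible matrix $\widetilde U=(\bu_1,\dots,\bu_N)$
with $W^\top\bu_j=\lambda_j\bu_j$. The rows of $\widetilde U^{-1}$ are
denoted by $\bv_1^\top,\dots,\bv_N^\top$, and they satisfy
$W\bv_j=\lambda_j\bv_j$.

\section{Main results on the joint process}\label{sec:main}

The first-order result is known \cite{ACG17,ACG,ACG24}. We include it
because it takes only a few lines with the same tools.

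\begin{theo}\label{th:sync}
Under Assumptions \ref{ass:W} and \ref{ass:steps}, there is a random
variable $Z_\infty\in[0,1]$ such that $\bY_n\to Z_\infty\one$ almost
surely.
\end{theo}

For the second-order result, define the $2N\times2N$ matrix
\[
\widetilde\Sigma_\gamma:=\frac{c^2\|\bv_1\|^2}{N(2\gamma-1)}\,\one\one^\top
\]
and the block matrices
\begin{equation}\label{eq:HB}
H_*:=\begin{pmatrix}K&\zero\\-qW^\top&qI\end{pmatrix},\qquad
B_*:=\begin{pmatrix}cJ\\ qI-c\Pi\end{pmatrix}.
\end{equation}

\begin{theo}\label{th:main}
Under Assumptions \ref{ass:W}--\ref{ass:gap},
\[
n^{\theta/2}(\bY_n-Z_\infty\one)\longrightarrow
\mathcal N\big(\zero,\,Z_\infty(1-Z_\infty)\,\Sigma\big)
\qquad\text{stably},
\]
where $\Sigma$ is as follows.
\begin{itemize}
\item[(a)] If $\nu<2\gamma-1$, then
$\Sigma=\dfrac q2\begin{pmatrix}\zero&\zero\\ \zero&I\end{pmatrix}$.
\item[(b)] If $2\gamma-1<\nu<1$, then $\Sigma=\widetilde\Sigma_\gamma$.
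\item[(c)] If $\nu=2\gamma-1<1$, then
$\Sigma=\widetilde\Sigma_\gamma+
\dfrac q2\begin{pmatrix}\zero&\zero\\ \zero&I\end{pmatrix}$.
\item[(d)] If $\nu=\gamma=1$, then
$\Sigma=\widetilde\Sigma_1+\widehat\Sigma$, where $\widehat\Sigma$ is
the unique solution of
\[
H_*\widehat\Sigma+\widehat\Sigma H_*^\top-\widehat\Sigma=B_*B_*^\top .
\]
If $W$ is diagonalizable, the four $N\times N$ blocks of
$\widehat\Sigma$ are
$\widehat\Sigma^{ab}=\widetilde US^{ab}\widetilde U^\top$. Here
$S^{21}=(S^{12})^\top$, the first row and column of $S^{11}$ and the
first row of $S^{12}$ vanish, and for $h,j\geq2$
\begin{align*}
[S^{11}]_{hj}&=\frac{c^2}{c(\alpha_h+\alpha_j)-1}\,\bv_h^\top\bv_j,\\
[S^{12}]_{h1}&=\frac{c(q-c)}{c\alpha_h+q-1}\,\bv_h^\top\bv_1,\\
[S^{12}]_{hj}&=\frac{cq(c\alpha_h+c-1)}
{(c(\alpha_h+\alpha_j)-1)(c\alpha_h+q-1)}\,\bv_h^\top\bv_j,\\
[S^{22}]_{11}&=\frac{(q-c)^2}{2q-1}\,\|\bv_1\|^2,\\
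[S^{22}]_{h1}&=[S^{22}]_{1h}=
\frac{q(q-c)(c+q-1)}{(c\alpha_h+q-1)(2q-1)}\,\bv_h^\top\bv_1,\\
[S^{22}]_{hj}&=\frac{q^2\,Q_{hj}}
{(2q-1)(c(\alpha_h+\alpha_j)-1)(c\alpha_h+q-1)(c\alpha_j+q-1)}
\,\bv_h^\top\bv_j,
\end{align*}
with
\begin{align*}
Q_{hj}={}&c^3(\alpha_h+\alpha_j)+2c^2q(\alpha_h\alpha_j+1)
-c^2(\alpha_h\alpha_j+\alpha_h+\alpha_j+2)\\
&+c(q-1)^2(\alpha_h+\alpha_j)-(2c+q-1)(q-1).
\end{align*}
\item[(e)] If $\gamma<\nu=1$, then
$\Sigma=\widetilde\Sigma_\gamma+
\dfrac{c^2\|\bv_1\|^2}{N[2q-(2\gamma-1)]}
\begin{pmatrix}\zero&\zero\\ \zero&\one\one^\top\end{pmatrix}$.
\end{itemize}
\end{theo}

\begin{rem}
These are the five conclusions of \cite[Theorem 3.2]{ACG}. The cases
there are defined by comparing $\nu$ with $\max\{1/2,2\gamma-1\}$,
which gives the same partition because $\nu>1/2$. The rate
$n^{\theta/2}$ equals $n^{\nu/2}$ in (a) and $n^{\gamma-1/2}$
otherwise. In (a) and (c), the block $\frac q2I$ is written there as
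$\widetilde US^{(q)}\widetilde U^\top$ with
$[S^{(q)}]_{hj}=\frac q2\bv_h^\top\bv_j$. The two expressions agree,
since $S^{(q)}=\frac q2\widetilde U^{-1}(\widetilde U^{-1})^\top$.
\end{rem}

\begin{rem}
The hypotheses of \cite{ACG} imply ours. They consist of Assumptions
\ref{ass:W}--\ref{ass:gap} with $\theta$ replaced by $1$, the
diagonalizability of $W$, the expansions
\begin{equation}\label{eq:second}
r_{n-1}=cn^{-\gamma}+O(n^{-2\gamma}),\qquad
q_n=qn^{-\nu}+O(n^{-2\nu}),
\end{equation}
and, when $\nu=\gamma$, the condition $q\neq c\alpha_j$ for $j\geq2$.
It is conjectured in \cite[Section 2]{ACG} that the last condition can
be dropped. Theorem \ref{th:main} and the two theorems of the next
section confirm this.
\end{rem}

\section{Results for statistical applications}\label{sec:stat}

In \cite{ACG}, confidence intervals for $Z_\infty$ are based on
$\widetilde N_n:=N^{-1/2}\bv_1^\top\bN_n$, and tests on $W$ are based
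on $\bN_n':=J\bN_n$. The next statement gathers the cases of
\cite[Theorem 4.1]{ACG} in one formula.

\begin{theo}\label{th:Ntilde}
Under Assumptions \ref{ass:W}--\ref{ass:gap},
$n^{\theta/2}(\widetilde N_n-Z_\infty)\to
\mathcal N(0,Z_\infty(1-Z_\infty)\sigma^2)$ stably, where
\[
\sigma^2=\frac{\|\bv_1\|^2}{N}\left[
\frac{c^2\ind_{\{\nu\geq2\gamma-1\}}}{2\gamma-1}+
\frac{\big(q\ind_{\{\nu\leq2\gamma-1\}}-c\ind_{\{\nu=1\}}\big)^2}
{2q-\theta\ind_{\{\nu=1\}}}\right].
\]
\end{theo}

\begin{theo}\label{th:Nprime}
Let Assumptions \ref{ass:W}--\ref{ass:gap} hold. If $\gamma<\nu$,
assume also \eqref{eq:second} and $2q>\ind_{\{\nu=1\}}$. Then
$n^{\nu/2}\bN_n'\to\mathcal N(\zero,Z_\infty(1-Z_\infty)\Sigma')$
stably, where $\Sigma'$ is as follows.
\begin{itemize}
\item[(a)] If $\nu<\gamma$, then $\Sigma'=\frac q2JJ^\top$.
\item[(b)] If $\nu=\gamma$, then $\Sigma'=J\widehat\Sigma^{22}J^\top$,
where $\widehat\Sigma$ is the unique solution of
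\begin{equation}\label{eq:lyap-pair}
H_*\widehat\Sigma+\widehat\Sigma H_*^\top
-\ind_{\{\gamma=1\}}\widehat\Sigma=B_*B_*^\top .
\end{equation}
\item[(c)] If $\gamma<\nu$, then
$\Sigma'=\dfrac{c^2q^2}{2q-\ind_{\{\nu=1\}}}\,(K^{-1}J)(K^{-1}J)^\top$.
\end{itemize}
\end{theo}

\begin{rem}
For diagonalizable $W$ we have
$\Sigma'=\sum_{h,j\geq2}s_{hj}\bu_h\bu_j^\top$. The coefficient
$s_{hj}$ is $\frac q2\bv_h^\top\bv_j$ in case (a), it is the entry
$[S^{22}]_{hj}$ of Section \ref{app:cov} in case (b), and in case (c)
\[
s_{hj}=\frac{q^2}{2q-\ind_{\{\nu=1\}}}\,
\frac{\bv_h^\top\bv_j}{\alpha_h\alpha_j}.
\]
This agrees with \cite[Theorem 4.2]{ACG} except when $\gamma<\nu=1$,
where the expression in the preprint should be replaced by the one
above. The difference comes from \cite[Section A.2]{ACG}, where a
product of triangular matrices is computed with its factors in reverse
order. For $\gamma\neq\nu$ these factors do not commute in general. We
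have not checked this point in the journal version.
\end{rem}

\begin{example}
Take the mean-field matrix
$W=\alpha N^{-1}\one\one^\top+(1-\alpha)I$ with $0<\alpha\leq1$, the
ordinary means ($\nu=q=1$), and $\gamma<1$. Then $J$ is an orthogonal
projection and $\Sigma'=\alpha^{-2}J$, whatever the values of $\gamma$
and $c$. For $\alpha=1/2$ and $\gamma=3/4$ this is $4J$, while the
formula of the preprint gives $\frac{49}{15}J$.
\end{example}

\section{Proof of the results on the joint process}\label{sec:proof}

\subsection{Decomposition of the joint process}
Let $\dM_n:=\bX_n-W^\top\bZ_{n-1}$. These are martingale differences
with entries in $[-1,1]$. Put
$\widetilde Z_n:=N^{-1/2}\bv_1^\top\bZ_n\in[0,1]$, so that
$\Pi\bZ_n=\widetilde Z_n\one$. By \eqref{eq:model},
\[
\widetilde Z_n-\widetilde Z_{n-1}=N^{-1/2}r_{n-1}\bv_1^\top\dM_n .
\]
Thus $(\widetilde Z_n)$ is a bounded martingale, and we define
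$Z_\infty$ as its almost sure limit. Set
\[
\hZ_n:=\bZ_n-\widetilde Z_n\one=J\bZ_n,\qquad
\hN_n:=\bN_n-\widetilde Z_n\one,\qquad \hY_n:=(\hZ_n,\hN_n).
\]
Then
\begin{equation}\label{eq:dec}
\bY_n-Z_\infty\one=\hY_n-N^{-1/2}\sum_{k>n}r_{k-1}\one\bv_1^\top\dM_k .
\end{equation}
From \eqref{eq:model}, \eqref{eq:means} and
$W^\top\bZ_n=\widetilde Z_n\one+W^\top\hZ_n$ we get the exact
recursions
\begin{align}
\hZ_n&=(I-c^{-1}r_{n-1}K)\hZ_{n-1}+r_{n-1}J\dM_n,\label{eq:Z}\\
\hN_n&=(1-q_n)\hN_{n-1}+(q_nI-r_{n-1}\Pi)\dM_n+q_nW^\top\hZ_{n-1}.
\label{eq:N}
\end{align}

\subsection{Proof of Theorem \ref{th:sync}}
Since $\sum_n(r_n^2+q_n^2)<\infty$, the vectors
\[
\bT_n:=\sum_{k>n}r_{k-1}J\dM_k,\qquad
\bT_n':=\sum_{k>n}(q_kI-r_{k-1}\Pi)\dM_k
\]
are tails of $L^2$-bounded martingales, so they tend to $\zero$ almost
surely. With $\varepsilon_n:=r_{n-1}/c$, the recursions become
\begin{align*}
\hZ_n+\bT_n&=(I-\varepsilon_nK)(\hZ_{n-1}+\bT_{n-1})
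+\varepsilon_nK\bT_{n-1},\\
\hN_n+\bT'_n&=(1-q_n)(\hN_{n-1}+\bT'_{n-1})
+q_n(\bT'_{n-1}+W^\top\hZ_{n-1}).
\end{align*}
Lemma \ref{lem:chung}(ii), applied pathwise, gives first
$\hZ_n\to\zero$ and then $\hN_n\to\zero$ almost surely. \qed

\medskip
By conditional independence,
$\Gamma_n:=E[\dM_n\dM_n^\top\,|\,\cF_{n-1}]$ is diagonal, with entries
$p_j(1-p_j)$ where $p_j=[W^\top\bZ_{n-1}]_j$. Therefore
\begin{equation}\label{eq:Gamma}
\zero\leq\Gamma_n\leq I\qquad\text{and}\qquad
\Gamma_n\longrightarrow Z_\infty(1-Z_\infty)I\quad\text{almost surely}.
\end{equation}

\subsection{Linear recursions with one step size}
We call a sequence of random vectors $\bxi_n$ \emph{asymptotically
linear with matrix $S$} if
\[
\bxi_n=\sum_{k=1}^nC_{n,k}\dM_k+\bR_n ,
\]
where the matrices $C_{n,k}$ are real and deterministic and
\[
\max_{k\leq n}\|C_{n,k}\|\to0,\qquad
\sum_{k=1}^nC_{n,k}C_{n,k}^\top\to S,\qquad
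\bR_n\to\zero\ \text{ in }L^2 .
\]
By \eqref{eq:Gamma} and the orthogonality of martingale differences,
such a sequence satisfies
\begin{equation}\label{eq:L2}
\limsup_nE\|\bxi_n\|^2\leq\operatorname{tr}S .
\end{equation}

\begin{lem}\label{lem:key}
Let $0<\delta\leq1$ and $\beta>0$. Let $\bx_n$ be square-integrable
random vectors with
\[
\bx_n=(I-n^{-\delta}H_n)\bx_{n-1}+G_n\dM_n+n^{-\delta}\brho_n,
\qquad n\geq1,
\]
where $H_n$ and $G_n$ are deterministic real matrices and
\[
H_n\to H,\qquad n^{(\beta+\delta)/2}G_n\to B,\qquad
n^{\beta/2}\brho_n\to\zero\ \text{ in }L^2 .
\]
Suppose that $H':=H-\frac\beta2\ind_{\{\delta=1\}}I$ is positive
stable. Then $n^{\beta/2}\bx_n$ is asymptotically linear, and its
matrix is the unique solution $S$ of
\begin{equation}\label{eq:lyap}
HS+SH^\top-\beta\ind_{\{\delta=1\}}S=BB^\top .
\end{equation}
In particular, by \eqref{eq:L2}, $n^{\beta/2}\bx_n\to\zero$ in $L^2$
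if $B=\zero$.
\end{lem}

\begin{proof}
Put $\varepsilon_n:=n^{-\delta}$ and $\bxi_n:=(n+1)^{\beta/2}\bx_n$.
Define $H'_n$ by
$I-\varepsilon_nH_n'=(1+1/n)^{\beta/2}(I-\varepsilon_nH_n)$. Then
$H_n'\to H'$ and
\[
\bxi_n=(I-\varepsilon_nH_n')\bxi_{n-1}
+\sqrt{\varepsilon_n}\,B_n\dM_n+\varepsilon_n\brho_n',
\]
with $B_n\to B$ and $\brho_n'\to\zero$ in $L^2$. Set
\[
C_{n,k}:=(I-\varepsilon_nH_n')\cdots(I-\varepsilon_{k+1}H_{k+1}')
\sqrt{\varepsilon_k}\,B_k,\qquad
\bR_n:=\bxi_n-\sum_{k=1}^nC_{n,k}\dM_k .
\]
Each of the three required limits follows from Lemma \ref{lem:chung}.

By part (i) of that lemma, $\|C_{n,k}\|=O(\sqrt{\varepsilon_k})$
uniformly in $n$, and $C_{n,k}\to\zero$ for each fixed $k$. Hence
$\max_k\|C_{n,k}\|\to0$.

Next, $\bR_n=(I-\varepsilon_nH_n')\bR_{n-1}+\varepsilon_n\brho_n'$,
so $\bR_n\to\zero$ in $L^2$ by part (ii).

Finally, $S_n:=\sum_{k\leq n}C_{n,k}C_{n,k}^\top$ satisfies
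\begin{align*}
S_n&=(I-\varepsilon_nH_n')S_{n-1}(I-\varepsilon_nH_n')^\top
+\varepsilon_nB_nB_n^\top\\
&=S_{n-1}-\varepsilon_n\mathcal H_n(S_{n-1})+\varepsilon_nB_nB_n^\top,
\end{align*}
where
$\mathcal H_n(X):=H_n'X+X(H_n')^\top-\varepsilon_nH_n'X(H_n')^\top$.
The linear maps $\mathcal H_n$ converge to
$\mathcal H(X):=H'X+X(H')^\top$. The eigenvalues of $\mathcal H$ are
sums of two eigenvalues of $H'$, so $\mathcal H$ is positive stable.
Part (ii), applied in the space of matrices, gives
$S_n\to\mathcal H^{-1}(BB^\top)$, the unique solution of
\eqref{eq:lyap}.

So $\bxi_n$ is asymptotically linear. The same holds for
$n^{\beta/2}\bx_n$, because the difference of the two sequences tends
to $\zero$ in $L^2$ by \eqref{eq:L2}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:mainproof}
We apply Lemma \ref{lem:key} with $\beta=\theta$. In each application,
the stability condition follows from Assumption \ref{ass:gap} and the
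list of the eigenvalues of $K$.

\medskip
\noindent{\bf First step: reduction to $\hY_n$.}
Suppose that $n^{\theta/2}\hY_n$ is asymptotically linear with matrix
$\widehat\Sigma$. Extend its coefficients to $k>n$ by
\[
C_{n,k}:=-n^{\theta/2}N^{-1/2}r_{k-1}\one\bv_1^\top .
\]
By \eqref{eq:dec}, we have
$n^{\theta/2}(\bY_n-Z_\infty\one)=\sum_{k\geq1}C_{n,k}\dM_k+\bR_n$.
Since $\theta\leq2\gamma-1$ and
$\sum_{k>n}r_{k-1}^2\sim c^2n^{1-2\gamma}/(2\gamma-1)$,
\[
\sup_{k>n}\|C_{n,k}\|=O(n^{-1/2}),\qquad
\sum_{k>n}C_{n,k}C_{n,k}^\top\longrightarrow
\ind_{\{\nu\geq2\gamma-1\}}\widetilde\Sigma_\gamma .
\]
Lemma \ref{lem:clt} then gives the stable convergence in the theorem,
with
\[
\Sigma=\ind_{\{\nu\geq2\gamma-1\}}\widetilde\Sigma_\gamma+\widehat\Sigma .
\]
It remains to prove the asymptotic linearity and to identify
$\widehat\Sigma$.

\medskip
\noindent{\bf Second step: cases (a), (b), (c) and (e).}
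Here $\theta<\gamma$: either $\gamma<1$ and $2\gamma-1<\gamma$, or
$\gamma=1$ and $\nu<1$. So Lemma \ref{lem:key} applies to \eqref{eq:Z}
with $\delta=\gamma$, $H=K$, $\brho_n=\zero$ and $B=\zero$. It gives
\[
n^{\theta/2}\hZ_n\to\zero\quad\text{in }L^2 .
\]
The last term of \eqref{eq:N} is therefore a remainder. The lemma
applies to \eqref{eq:N} with $\delta=\nu$, $H=qI$,
$\brho_n=n^\nu q_nW^\top\hZ_{n-1}$ and
\begin{equation}\label{eq:B}
B=\lim_nn^{(\theta+\nu)/2}(q_nI-r_{n-1}\Pi)
=q\ind_{\{\nu\leq2\gamma-1\}}I-c\ind_{\{\nu=1\}}\Pi .
\end{equation}
To compute this limit we used $\theta\leq\nu$, with equality exactly
when $\nu\leq2\gamma-1$, and $\theta+\nu\leq2\gamma$, with equality
exactly when $\nu=1$. For $H=qI$, equation \eqref{eq:lyap} is solved
by a division. Hence $n^{\theta/2}\hY_n$ is asymptotically linear with
\[
\widehat\Sigma=\frac1{2q-\theta\ind_{\{\nu=1\}}}
\begin{pmatrix}\zero&\zero\\ \zero&BB^\top\end{pmatrix}.
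\]
We have $B=qI$ in (a) and (c), $B=\zero$ in (b), and $B=-c\Pi$ in (e).
Since $\Pi\Pi^\top=N^{-1}\|\bv_1\|^2\one\one^\top$, these four cases
are proved.

\medskip
\noindent{\bf Third step: case (d).}
Here $\theta=\gamma=\nu=1$. Together, \eqref{eq:Z} and \eqref{eq:N}
form a recursion for $\hY_n$ as in Lemma \ref{lem:key}, with
$\delta=1$, $\brho_n=\zero$, and $H=H_*$, $B=B_*$ given by
\eqref{eq:HB}. The eigenvalues of the block triangular matrix $H_*$
are $q$ and those of $K$, so their real parts exceed $1/2$. The lemma
gives the asymptotic linearity, and \eqref{eq:lyap} is the equation
stated in (d). For diagonalizable $W$ it is solved entry by entry in
Section \ref{app:cov}. \qed

\section{Proof of the results for statistical applications}
\label{sec:proofstat}

\subsection{Proof of Theorem \ref{th:Ntilde}}
Multiplying \eqref{eq:N} by $N^{-1/2}\bv_1^\top$, we see that
$x_n:=\widetilde N_n-\widetilde Z_n$ satisfies
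\[
x_n=(1-q_n)x_{n-1}+(q_n-r_{n-1})N^{-1/2}\bv_1^\top\dM_n .
\]
Apply Lemma \ref{lem:key} with $\delta=\nu$ and $\beta=\theta$,
computing $B$ as in \eqref{eq:B}. It shows that $n^{\theta/2}x_n$ is
asymptotically linear, and $S$ is the second term of $\sigma^2$.
Adding $n^{\theta/2}(\widetilde Z_n-Z_\infty)$ as in the first step of
Section \ref{sec:mainproof} contributes the first term. \qed

\subsection{Proof of Theorem \ref{th:Nprime}}
By Lemma \ref{lem:clt}, it is enough to show that $n^{\nu/2}\bN_n'$ is
asymptotically linear with matrix $\Sigma'$. Since $\bN_n'=J\hN_n$,
equation \eqref{eq:N} gives
\begin{equation}\label{eq:Nprime}
\bN_n'=(1-q_n)\bN_{n-1}'+q_nJ\dM_n+q_nW^\top\hZ_{n-1}.
\end{equation}

(a) Apply Lemma \ref{lem:key} to \eqref{eq:Z} with $\beta=\nu$ and
$B=\zero$. The stability condition holds because $\theta=\nu$ when
$\gamma=1$. We get $n^{\nu/2}\hZ_n\to\zero$ in $L^2$. Now apply the
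lemma to \eqref{eq:Nprime} with $\beta=\delta=\nu<1$, $H=qI$ and
$B=qJ$.

(b) Apply the lemma to $\hY_n$ with $\beta=\delta=\gamma$, $H=H_*$ and
$B=B_*$, and multiply the second block by $J$.

(c) Here the last term of \eqref{eq:Nprime} is not negligible. We
absorb it by a change of variable, of the kind used in the analysis of
Polyak--Ruppert averaging \cite{PJ,KT}. Put $D:=W^\top K^{-1}$,
$\kappa_n:=q(n+1)^{\gamma-\nu}$ and $\bx_n:=\bN_n'+\kappa_nD\hZ_n$.
From \eqref{eq:Z} and \eqref{eq:Nprime},
\[
\bx_n=(1-q_n)\bx_{n-1}+(q_nI+\kappa_nr_{n-1}D)J\dM_n+A_n\hZ_{n-1},
\]
where
\[
A_n:=\big(\kappa_n-(1-q_n)\kappa_{n-1}\big)D
+\big(q_n-c^{-1}\kappa_nr_{n-1}\big)W^\top .
\]
The coefficient of $D$ is $O(n^{\gamma-2\nu})$. By \eqref{eq:second},
the coefficient of $W^\top$ is $O(n^{-\gamma-\nu})$. Since
$\nu<2\gamma$, it follows that $A_n=O(n^{\gamma-2\nu})$.

Lemma \ref{lem:key}, applied to \eqref{eq:Z} with
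$\beta=\delta=\gamma<1$ and $B=cJ$, shows with \eqref{eq:L2} that
$\hZ_n=O(n^{-\gamma/2})$ in $L^2$. Hence both $\bx_n-\bN_n'$ and
$\brho_n:=n^\nu A_n\hZ_{n-1}$ are $O(n^{\gamma/2-\nu})=o(n^{-\nu/2})$
in $L^2$. To conclude, apply the lemma to $\bx_n$ with
$\beta=\delta=\nu$, $H=qI$ and
\[
B=q(I+cD)J=q(cI+\Pi)K^{-1}J=cqK^{-1}J .
\]
The last equality holds because $K^{-1}$ preserves the range of $J$.
\qed

\appendix

\section{Deterministic computations}\label{app:A}

\subsection{A contraction lemma}

\begin{lem}\label{lem:chung}
Let $\varepsilon_n>0$ satisfy $\varepsilon_n\to0$ and
$\sum_n\varepsilon_n=\infty$. Let $H_n$ be real $d\times d$ matrices
converging to a positive stable matrix $H$.
\begin{itemize}
\item[(i)] The products
$(I-\varepsilon_nH_n)\cdots(I-\varepsilon_{k+1}H_{k+1})$ are bounded
uniformly in $k\leq n$, and for each fixed $k$ they tend to $\zero$ as
$n\to\infty$.
\item[(ii)] If
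$\bx_n=(I-\varepsilon_nH_n)\bx_{n-1}+\varepsilon_n\bb_n$ and
$\bb_n\to\bb$, then $\bx_n\to H^{-1}\bb$. This also holds for
square-integrable random vectors $\bx_n,\bb_n$, with both limits taken
in $L^2$.
\end{itemize}
\end{lem}

\begin{proof}
For small $s>0$ the spectral radius of $I-sH$ is less than $1$. Fix
such an $s$, and a norm $|\cdot|$ on $\mathbb R^d$ whose operator norm
satisfies $|I-sH|<1$. There is then $\tau>0$ such that, for large $n$,
$|I-sH_n|\leq1-\tau s$ and $\varepsilon_n\leq s$. For these $n$,
convexity gives
\[
|I-\varepsilon_nH_n|\leq\Big(1-\frac{\varepsilon_n}s\Big)
+\frac{\varepsilon_n}s\,|I-sH_n|\leq1-\tau\varepsilon_n .
\]
Since $\sum_n\varepsilon_n=\infty$, this proves (i).

For (ii), note that $\bx_n-H^{-1}\bb$ satisfies the same recursion
with $\bb_n$ replaced by $\bb_n-H_nH^{-1}\bb$, which tends to $\zero$.
Let $e_n$ be $|\bx_n-H^{-1}\bb|$, or its $L^2$ norm in the random
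case. For every $\eta>0$ and all large $n$, we have
$e_n\leq(1-\tau\varepsilon_n)e_{n-1}+\tau\varepsilon_n\eta$, that is,
\[
e_n-\eta\leq(1-\tau\varepsilon_n)(e_{n-1}-\eta).
\]
Hence $\limsup_ne_n\leq\eta$.
\end{proof}

\subsection{Entries of the covariance matrix for $\nu=\gamma$}
\label{app:cov}
Let $W$ be diagonalizable and put $\iota:=\ind_{\{\gamma=1\}}$. We
solve \eqref{eq:lyap-pair}; Theorem \ref{th:main}(d) is the case
$\iota=1$. Writing
$\widehat\Sigma^{ab}=\widetilde US^{ab}\widetilde U^\top$ means that
$[S^{ab}]_{hj}=\bv_h^\top\widehat\Sigma^{ab}\bv_j$. Also
$S^{21}=(S^{12})^\top$, because $\widehat\Sigma$ is symmetric. The row
$\bv_j^\top$ is a left eigenvector of $K$, $cJ$ and $qI-c\Pi$, with
respective eigenvalues
\[
(\mu_j,c_j,b_j)=\begin{cases}(1,\,0,\,q-c)&\text{if }j=1,\\
(c\alpha_j,\,c,\,q)&\text{if }j\geq2.\end{cases}
\]
Multiplying the blocks of \eqref{eq:lyap-pair} by $\bv_h^\top$ on the
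left and by $\bv_j$ on the right gives
\begin{align*}
(\mu_h+\mu_j-\iota)[S^{11}]_{hj}&=c_hc_j\,\bv_h^\top\bv_j,\\
(\mu_h+q-\iota)[S^{12}]_{hj}&=c_hb_j\,\bv_h^\top\bv_j
+q\lambda_j[S^{11}]_{hj},\\
(2q-\iota)[S^{22}]_{hj}&=b_hb_j\,\bv_h^\top\bv_j
+q\lambda_h[S^{12}]_{hj}+q\lambda_j[S^{12}]_{jh}.
\end{align*}
The factors on the left have positive real part, so we can solve the
equations in this order. As $c_1=0$, the first row and column of
$S^{11}$ and the first row of $S^{12}$ vanish. For $h,j\geq2$ put
$x:=c\alpha_h$, $y:=c\alpha_j$ and $p:=q-\iota$. Using
$c\lambda_h=c-x$ and $c\lambda_j=c-y$, we find
\begin{gather*}
[S^{11}]_{hj}=\frac{c^2\,\bv_h^\top\bv_j}{x+y-\iota},\qquad
[S^{12}]_{h1}=\frac{c(q-c)\,\bv_h^\top\bv_1}{x+p},\qquad
[S^{12}]_{hj}=\frac{cq(x+c-\iota)\,\bv_h^\top\bv_j}{(x+y-\iota)(x+p)},\\
[S^{22}]_{11}=\frac{(q-c)^2\|\bv_1\|^2}{2q-\iota},\qquad
[S^{22}]_{h1}=\frac{q(q-c)(c+p)\,\bv_h^\top\bv_1}{(2q-\iota)(x+p)},\\
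[S^{22}]_{hj}=\frac{q^2Q_{hj}\,\bv_h^\top\bv_j}
{(2q-\iota)(x+y-\iota)(x+p)(y+p)},
\end{gather*}
where
\begin{align*}
Q_{hj}&=(x+y-\iota)(x+p)(y+p)+(c-x)(x+c-\iota)(y+p)\\
&\qquad+(c-y)(y+c-\iota)(x+p)\\
&=(2q-\iota)xy+c(c-\iota)(x+y+2p)+p^2(x+y-\iota).
\end{align*}
For $\iota=1$, expanding the last line gives the polynomial $Q_{hj}$
of Theorem \ref{th:main}(d).

\section{Stable convergence of martingale series}\label{app:B}

Let $\Lambda$ be a random positive semidefinite matrix. Random vectors
$\bxi_n$ converge \emph{stably} to $\mathcal N(\zero,\Lambda)$ if, for
every event $A$ of positive probability, the law of $\bxi_n$ given $A$
converges weakly to the mixture $E[\mathcal N(\zero,\Lambda)\,|\,A]$.
By L\'evy's continuity theorem, this is equivalent to
\begin{equation}\label{eq:stable}
E\big[\eta\,e^{i\bt^\top\bxi_n}\big]\longrightarrow
E\big[\eta\,e^{-\bt^\top\Lambda\bt/2}\big]
\end{equation}
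for all real vectors $\bt$ and all bounded random variables $\eta$.
Adding to $\bxi_n$ a term that tends to $\zero$ in probability does
not affect \eqref{eq:stable}.

The proof below is the usual compensated exponential argument (see
\cite{Brown,HH}). No truncation or stopping is needed, since the noise
is bounded and the coefficients are deterministic.

\begin{lem}\label{lem:clt}
Let $(\dM_k)$ be uniformly bounded martingale differences satisfying
\eqref{eq:Gamma}. Let $C_{n,k}$, $n,k\geq1$, be deterministic real
$d\times N$ matrices, square-summable in $k$, with
\[
\sup_k\|C_{n,k}\|\to0\qquad\text{and}\qquad
\sum_{k\geq1}C_{n,k}C_{n,k}^\top\to\Sigma .
\]
Then $\sum_{k\geq1}C_{n,k}\dM_k\to
\mathcal N(\zero,Z_\infty(1-Z_\infty)\Sigma)$ stably.
\end{lem}

\begin{proof}
Each series $\bxi_n:=\sum_kC_{n,k}\dM_k$ converges almost surely,
being an $L^2$-bounded martingale. Fix $\bt\in\mathbb R^d$ and put
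\[
\bt_{n,k}:=C_{n,k}^\top\bt,\qquad y_{n,k}:=\bt_{n,k}^\top\dM_k,\qquad
s_{n,k}:=E[y_{n,k}^2\,|\,\cF_{k-1}]=\bt_{n,k}^\top\Gamma_k\bt_{n,k}.
\]
The weights $\|\bt_{n,k}\|^2$ tend to $0$ uniformly in $k$, and their
sum tends to $\bt^\top\Sigma\bt$. Thus
$\sum_k\|\bt_{n,k}\|^3\to0$. Moreover, by \eqref{eq:Gamma}, the sums
$s_n:=\sum_ks_{n,k}$ are bounded by a constant and converge almost
surely to $s:=Z_\infty(1-Z_\infty)\bt^\top\Sigma\bt$. In particular,
the variables
\[
L_{n,m}:=\exp\sum_{k=1}^m\big(iy_{n,k}+\tfrac12s_{n,k}\big),
\qquad 0\leq m\leq\infty,
\]
are uniformly bounded. Taylor's formula gives
\[
E\big[e^{iy_{n,k}+s_{n,k}/2}\,\big|\,\cF_{k-1}\big]
=1+O(\|\bt_{n,k}\|^3),
\]
with a non-random constant independent of $n$ and $k$. If $\eta$ is
bounded and $\cF_m$-measurable for a fixed finite $m$, it follows that
\[
E[\eta(L_{n,\infty}-L_{n,m})]
=\sum_{k>m}E[\eta(L_{n,k}-L_{n,k-1})]
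=O\Big(\sum_k\|\bt_{n,k}\|^3\Big)\longrightarrow0 .
\]
Since $L_{n,m}\to1$ uniformly as $n\to\infty$, we obtain
$E[\eta L_{n,\infty}]\to E[\eta]$. By the uniform bound on
$L_{n,\infty}$ and approximation in $L^1$, this extends to every
bounded $\eta$ that is measurable for $\cF_\infty:=\bigvee_m\cF_m$.
Conditioning on $\cF_\infty$ extends it to every bounded $\eta$. Using
it with $\eta e^{-s/2}$ in place of $\eta$, we conclude that
\[
E\big[\eta\,e^{i\bt^\top\bxi_n}\big]
=E\big[\eta\,e^{-s_n/2}L_{n,\infty}\big]
=E\big[\eta\,e^{-s/2}L_{n,\infty}\big]+o(1)
\longrightarrow E\big[\eta\,e^{-s/2}\big],
\]
which is \eqref{eq:stable}.
\end{proof}

\end{document}
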